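\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
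\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\Alph{equation}}

\title{Negative $K$-groups of any threefold with rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Burke, Popa and Shen have conjectured vanishing statements and Hodge theoretic formulas for the negative $K$-groups of complex varieties with (higher) rational singularities. In this article we prove these for \emph{any} threefold $X$ with rational singularities. In particular $K_{-1}(X)_\Q\cong \gr^W_2H^3(X,\Q)$, whether or not the singularities are isolated. More generally, we prove them in every dimension, and at every level of rationality, for varieties having a resolution with fibres of dimension at most two. The one exception is a formula in dimension five, which we deduce from the Hodge conjecture. The proof uses a motivic intersection complex and the recent proof of Bloch's conjecture for surfaces.
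\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} The negative $K$-groups of a scheme, which go back to Bass \cite{Bass}, vanish when the scheme is regular. They are thus invariants of singularities, and one would like to know what it is that they measure. For normal surfaces the answer was given by Weibel \cite{Weibel}. For a complex variety $X$ of dimension $n$, Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW} showed that $K_{-i}(X)=0$ for $i>n$ and computed $K_{-n}(X)$.

One approach to the remaining groups is through homotopy $K$-theory. The difference between $K$ and $KH$ is governed by differential forms, while $KH$ breaks up into cdh-motivic cohomology groups:
\begin{equation}\label{KH}
KH_{-i}(X)_\Q\cong \bigoplus_{j\ge 0}H^{2j+i}_\cdh(X,\Q(j)).
\end{equation}
The summands with $j\le 1$ are accessible to Hodge theory. Those with $j\geq 2$ involve Chow groups in codimension at least two, and this is where the difficulty lies.

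\subsection{} In \cite{BPS}, Burke, Popa and Shen proposed an answer in terms of pre-$m$-rational singularities and of a weaker duality condition $D_m$. We recall these notions in \ref{singularities}. For now it is enough to know that a normal variety is pre-$0$-rational precisely when it has rational singularities. Their three conjectures about such singularities can be stated together (they state the first one for projective $X$).

\begin{conjecture}[Burke--Popa--Shen]\label{conj}
Let $X$ be a normal complex variety of dimension $n$ satisfying $D_m$, where $0\le m\le (n-2)/2$.
\begin{enumerate}[(a)]
\item $H^k_\cdh(X,\Q(j))=0$ whenever $k>2j$ and either $j\le m$ or $k-j\ge n-m$.
\item $KH_{-i}(X)_\Q=0$ for $i\ge n-2m-1$. If $n>2m+2$, then for $i=n-2m-2$ we have
\[KH_{-i}(X)_\Q\cong \gr^W_{2m+2}H^n(X,\Q).\]
\item If $X$ is pre-$m$-rational, the statements in (b) hold for $K_{-i}(X)_\Q$ as well, provided that $i\ge \dim X_{\mathrm{sing}}$.
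\end{enumerate}
\end{conjecture}

For projective varieties with rational singularities, the vanishing in (b) and (c) with $m=0$ is proved in \cite{BPS}. The formula is obtained there only for isolated singularities: for those of klt type and, assuming Bloch's conjecture for surfaces with $p_g=0$, for rational ones in dimension three. Bloch's conjecture has since been proved \cite{OpenAI}. This still leaves open the case of a threefold which is singular along a curve. Our main result is the following.

\begin{theorem}\label{main intro}(see \ref{main} and \ref{threefolds})
Let $X$, $n$ and $m$ be as in Conjecture \ref{conj}.
\begin{enumerate}[(i)]
\item If $n=3$, the conjecture holds. In particular, for any threefold with rational singularities, projective or not,
\[K_{-1}(X)_\Q\cong \gr^W_2H^3(X,\Q)\qquad\text{and}\qquad K_{-i}(X)_\Q=0\ \text{ for }i\ge 2.\]
\item For arbitrary $n$, suppose that $X$ has a resolution all of whose fibres have dimension $\le 2$. Then the conjecture holds, except possibly for the formula in (b) and (c) when $(n,m)=(5,1)$. That formula holds too if the Hodge conjecture in codimension two holds for a smooth compactification of the resolution.
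\end{enumerate}
\end{theorem}

Fibres of any dimension can be allowed if they occupy a small enough part of the resolution. For rational singularities this takes the following form.

\begin{theorem}\label{large intro}(see \ref{large})
Let $X$ be a projective variety of dimension $n\geq 3$ with rational singularities. Suppose that $X$ has a resolution on which every exceptional divisor has image of codimension $\le 3$ in $X$. Then Conjecture \ref{conj} holds for $X$ with $m=0$. In particular, $K_{-n+2}(X)_\Q\cong \gr^W_2H^n(X,\Q)$.
\end{theorem}

We do not prove the conjecture for arbitrary varieties of dimension $\ge 4$. The first case that we cannot treat is a fourfold whose resolutions all contract a divisor to a point.

\subsection{} Let us describe the method. Let $\pi:Y\to X$ be a resolution. The groups $H^k(Y,\Q(j))$ vanish for $k>2j$, and the same is then true for the cohomology of any summand of $\pi_*1_Y$ in the category $DM(X)$ of motivic sheaves. So we look for the summand which is closest to $1_X$, and try to bound the difference.

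\begin{theorem}\label{IC intro}(see \ref{existence} and \ref{cone})
Let $X$ be normal and satisfy $D_m$ for some $m\geq 0$, and suppose that the fibres of $\pi$ have dimension $\le 2$. Then $\pi_*1_Y$ has a summand $I$ which realizes to the intersection complex of $X$. The cone of $1_X\to I$ is obtained, by taking extensions and summands, from objects $f_*1_T(-c)[-e]$ with $f:T\to X$ proper and
\[c\ge m+1,\qquad \dim T+e-c\le n-m-2.\]
\end{theorem}

The two inequalities account for the two ranges in Conjecture \ref{conj}(a). The first twist at which the cone can have cohomology is $j=m+1$. There its cohomology is motivic cohomology of twist zero, which is seen by the weight filtration, and this gives the formula in (b).

\subsection{} Both assertions of Theorem \ref{IC intro} are checked one point of $X$ at a time. The condition $D_0$ forces every surface in a fibre of $\pi$ to have $p_g=0$. By Bloch's conjecture the transcendental part of its motive vanishes, so the stalks of $\pi_*1_Y$ lie in the category generated by Tate twists of motives of curves. There the building blocks of an object can be read off from its Hodge realization. The two inequalities then come from two properties of the stalks of the intersection complex: $D_m$ bounds their Hodge types from below, and the support condition bounds their degrees from above.

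\subsection*{Relationship with known work}
\begin{itemize}
\item The closest earlier results are those of \cite{BPS} recalled above, which are obtained from hyperresolutions, restriction maps on Chow groups and the minimal model program. For threefolds with isolated singularities, Theorem \ref{main intro}(i) follows by combining \cite{BPS} with \cite{OpenAI}. Our argument puts no condition on the singular locus and treats all $m$ and all twists together. We use the computation of the twists $j\le 1$ in \cite{BPS} only for Theorem \ref{large intro}.
\item The preprint \cite{OpenAI} enters once, in Proposition \ref{fibres}, and only for components of fibres which are surfaces of general type. For the other surfaces Bloch's conjecture is the theorem of \cite{BKL}.
\item Minimal weight filtrations, and their use in constructing intersection complexes of abelian type, are due to Wildeshaus \cite{W17,W18}. Lemma \ref{minimal} and Theorem \ref{existence} are versions of his arguments. Detecting summands through the map $i^!\to i^*$ is the method of de Cataldo and Migliorini \cite{dCM}. Rastogi and Vaish \cite{RV} proved that the intersection complex of any threefold lifts to a Chow motive, by separating the transcendental part of each stalk from a part generated by curves and controlling the latter by its Hodge realization. We use this separation, as well as their comparison of Hodge structures on stalks (see \ref{stalks}).
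\item The comparison of $K$ with $KH$ under Du Bois type conditions is due to Shen \cite{Shen}. We include a proof of the form that we need in \ref{comparison}.
\end{itemize}

\subsection*{Outline}
Sections 2.1--2.3 collect the facts we need about motivic sheaves, realizations and higher singularities. Section 2.4 describes the category generated by motives of curves.

Sections 3.1--3.2 introduce two bounds on a motivic sheaf, show that they can be checked at points, and draw the consequences for cohomology. Section 3.3 deals with the fibres of the resolution.

Section 4 proves Theorem \ref{IC intro}. Section 5.1 computes motivic cohomology, Section 5.2 compares $K$ with $KH$, and Section 5.3 contains the main results.

\subsection*{Notation}
A variety is an integral separated scheme of finite type over $\C$. A resolution is a projective birational morphism from a smooth variety. Points are scheme theoretic unless they are said to be closed. For a point $x$ we write $S_x$ for its closure, $\kappa(x)$ for its residue field and $\bar x$ for the geometric point given by an algebraic closure of $\kappa(x)$. Motives and singular cohomology have rational coefficients. The intersection complex $IC_X$ is normalized so that it is $\Q$, in degree $0$, on the smooth locus.

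\section{Preliminaries}

\subsection{Motivic sheaves}\label{sheaves}
For $S$ of finite type over a field of characteristic zero, $DM(S)$ denotes the category of constructible Beilinson motives \cite{CD}. For $a:T\to\Spec\kappa$ we put $h(T):=a_*1_T$. We write $\LL:=1(-1)[-2]$, and $H^k(S,M):=\Hom(1_S,M[k])$ for $M\in DM(S)$.

\begin{para}\label{formalism}
These categories are idempotent complete and carry the six operations, with proper base change, localization triangles and duality. They satisfy continuity: a finite diagram over a filtered limit of schemes with affine transition maps comes from a finite stage. Over a field $\kappa$ the category is rigid and $\End(1)=\Q$. If $p:\Spec\kappa'\to\Spec\kappa$ is finite Galois with group $G$, then $N$ is a summand of $p_*p^*N$, and $\Hom(N,N')=\Hom(p^*N,p^*N')^G$. For all of this see \cite{CD}.
\end{para}

\begin{para}\label{weights}
There is a bounded weight structure on $DM(S)$ \cite{Bon14,Hebert}. The shift $[1]$ raises weights by one, and there are no nonzero maps from weights $\le a$ to weights $\ge a+1$. If $Y$ is smooth and $\pi:Y\to S$ is proper, $\pi_*1_Y$ has weight $0$. Over a field the objects of weight $0$ are the Chow motives. For a closed immersion $i$, the functor $i^*$ preserves weights $\le 0$ and $i^!$ preserves weights $\ge 0$. Restriction to an open subset or to a generic point, and extension of the base field, preserve both. By the localization triangle, restriction to an open subset is therefore full on objects of weight $0$.
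\end{para}

\begin{para}\label{vanishing}
For $T$ separated of finite type over $\C$ we have $H^k(T,1_T(j))=H^k_\cdh(T,\Q(j))$, and \eqref{KH} holds (see \cite{Cis,CD}). These groups vanish if $j<0$ or $k>\dim T+j$. The latter is the motivic Soul\'e--Weibel vanishing, recalled in \cite{BPS}. If $T$ is smooth, they also vanish for $k>2j$, and they equal $CH^j(T)_\Q$ for $k=2j$.
\end{para}

\subsection{Realizations}
\begin{para}\label{realization}
Over a variety, the Betti realization $M\mapsto M_B$ commutes with the six operations \cite{Ayoub}. Over $\Spec\C$ it lifts to mixed Hodge structures \cite{Huber,Tubach}. We write $H^k(N)$ for the resulting mixed Hodge structure of $N\in DM(\C)$, so that $H^k(h(T))$ is $H^k(T,\Q)$ with Deligne's mixed Hodge structure. If $N$ has weights $\le a$ (resp. $\ge a$), then $H^k(N)$ has weights $\le k+a$ (resp. $\ge k+a$). Realization gives a natural map
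\[\cl:\Hom(1,N(j)[k])\longrightarrow W_{2j}H^k(N).\]
\end{para}

The following standard device lets us use Hodge theory at points which are not closed.

\begin{lemma}\label{general}
Let $S$ be a variety with generic point $x$, and let $S^\circ\subset S$ be a dense open subset. Given a finite diagram in $DM(S)$, there are a closed point $y\in S^\circ$ and an isomorphism of fields $\overline{\kappa(x)}\cong\C$ which identifies the pullback of the diagram to $\bar x$ with its pullback to $y$.
\end{lemma}
\begin{proof}
By continuity, $S$, $S^\circ$ and the diagram come from a model $S_0$ over a countable algebraically closed field $k_0\subset\C$. Choose $y\in S(\C)$ lying over the generic point of $S_0$. Then $\bar x$ and $y$ exhibit $\overline{\kappa(x)}$ and $\C$ as algebraically closed extensions of $k_0(S_0)$ of the same transcendence degree. So they are isomorphic over $k_0(S_0)$.
\end{proof}

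\subsection{Higher rational singularities}\label{singularities}
Let $X$ be a variety of dimension $n$, and let $\DB^p_X$ be its Du Bois complexes. Put $\mathbf D_X:=R\mathcal Hom(-,\omega^\bullet_X[-n])$.

\begin{definition}
Let $m\geq0$. The variety $X$ satisfies $D_m$ if the duality map $\DB^p_X\to\mathbf D_X(\DB^{n-p}_X)$ is an isomorphism for $p\le m$. It is \emph{pre-$m$-Du Bois} if $\cH^q(\DB^p_X)=0$ for $q>0$ and $p\le m$, and \emph{pre-$m$-rational} if $\cH^q(\mathbf D_X(\DB^{n-p}_X))=0$ in the same range.
\end{definition}

A normal variety is pre-$m$-rational if and only if it is pre-$m$-Du Bois and satisfies $D_m$ (see \cite{PSV,DOR} and the summary in \cite{BPS}). For a resolution $\pi:Y\to X$ we have $\mathbf D_X(\DB^n_X)\cong R\pi_*\cO_Y$. We use $D_m$ only through the following known consequence.

\begin{lemma}\label{types}
Let $X$ satisfy $D_m$, let $\pi:Y\to X$ be a resolution, and let $y$ be a closed point. Then for $k>0$:
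\begin{enumerate}[(i)]
\item $\gr^p_F\cH^k(IC_X)_y=0$ for $p\le m$, with respect to Saito's mixed Hodge structure.
\item $\gr^0_FH^k(\pi^{-1}(y))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a complex $K$ of mixed Hodge modules \cite{Saito} \emph{$m$-trivial} if $\gr^F_{-p}\DR(K)=0$ for all $p\le m$. By \cite{PP,DOR}, the condition $D_m$ implies that the cone of $\Q^H_X\to IC^H_X$ is $m$-trivial. The cone of $\Q^H_X\to\pi_*\Q^H_Y$ is $0$-trivial, since $D_0$ says that $\DB^0_X\cong R\pi_*\cO_Y$.

So it is enough to recall why $m$-triviality passes to stalks. By duality, $K$ is $m$-trivial if and only if $F_m=0$ on all cohomology modules of the dual of $K$, viewed locally as right $\mathcal D$-modules on a smooth ambient variety. Localization along a divisor preserves the condition $F_m=0$. Hence so does local cohomology at $y$, which is computed by a \v Cech complex of such localizations. Dualizing again, $\gr^p_F$ of the stalk of $K$ at $y$ vanishes for $p\le m$.
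\end{proof}

\subsection{Motives of curves}\label{curves}
\begin{para}\label{heart}
Let $\cA$ be the category of Chow motives over $\C$ which are finite direct sums of objects $\LL^c$ and $h^1(A)\otimes\LL^c$, with $c\in\Z$ and $A$ an abelian variety. Here $h^1(A)$ has its cohomology in degree one, and it is a summand of the motive of a smooth projective curve. We need two properties of $\cA$.
\begin{enumerate}[(a)]
\item Every morphism of graded Hodge structures $H^*(Q)\to H^*(Q')$ is induced by a morphism in $\cA$, and every graded sub-Hodge structure of $H^*(Q)$ is the cohomology of a summand of $Q$ lying in $\cA$. This is the description of abelian varieties up to isogeny by their $H^1$.
\item An endomorphism of $Q\in\cA$ which is zero on cohomology is nilpotent \cite{Kimura}. Consequently a morphism in $\cA$ which is bijective on cohomology is an isomorphism.
\end{enumerate}
It follows that $\cA$ is closed under summands. Let $\cT\subset DM(\C)$ be the triangulated subcategory generated by $\cA$. By \cite[Theorem 4.3.2, Lemma 5.2.1]{Bon10}, the weight structure restricts to $\cT$ with heart $\cA$, and $\cT$ is closed under summands. It is also closed under duals and Tate twists, and it contains $h(T)$ for every proper $T$ of dimension $\le 1$. We use the same notation over any field isomorphic to $\C$. The definition does not depend on the isomorphism.
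\end{para}

The next lemma is a case of the theory of minimal weight filtrations in \cite{W18}. We give the short proof.

\begin{lemma}\label{minimal}
Let $C\in\cT$.
\begin{enumerate}[(i)]
\item $C$ is a successive extension of objects $\LL^c[a]$ and $h^1(A)\otimes\LL^c[a]$, the cohomology of each of which is a subquotient of the graded mixed Hodge structure $H^*(C)$.
\item An endomorphism of $C$ which is zero on cohomology is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $C$ has weights in $[a,b]$. We use induction on $b-a$, the case $a=b$ being \ref{heart}. Choose triangles
\[Q[a]\xrightarrow{v}C\to C'\to\qquad\text{and}\qquad Q_1[a]\to C'[-1]\to C_1\to\]
in $\cT$, where $Q,Q_1\in\cA$, the object $C'$ has weights in $[a+1,b]$ and $C_1$ has weights $\ge a+1$. Let $\delta:Q_1[a]\to C'[-1]\to Q[a]$ be the composite, so that $v\delta=0$.

The kernel of $H^k(v)$ is the image of $H^k(C'[-1])$, and it is pure of weight $k+a$. Since $W_{k+a}H^k(C_1)=0$, strictness shows that it is the image of $H^k(\delta)$. By \ref{heart}(a), we can write $Q=Q'\oplus Q''$ with $H^*(Q''[a])=\ker H^*(v)$, and find $s:Q''[a]\to Q_1[a]$ such that $\delta s$ induces the inclusion on cohomology. By \ref{heart}(b), the inclusion of $Q'[a]$ and the map $\delta s$ together give an isomorphism $Q'[a]\oplus Q''[a]\cong Q[a]$. Under it $v$ becomes $(v',0)$, with $v'$ injective on cohomology. Thus $C'':=\cone(v')$ is a summand of $C'$, and has weights in $[a+1,b]$. The triangle
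\[Q'[a]\xrightarrow{v'}C\to C''\to\]
gives short exact sequences on cohomology, and (i) follows by induction.

Let $f$ be as in (ii). Since $\Hom(Q'[a],C'')=0$, it extends to an endomorphism of this triangle. The two outer components are zero on cohomology, hence nilpotent. So some power $f^r$ extends to an endomorphism of the triangle with zero outer components, and then $f^{2r}=0$.
\end{proof}

\section{Punctual bounds on motivic sheaves}

\subsection{Definition and gluing}
\begin{definition}
Let $S$ be of finite type over a field, and let $c,a\in\Z$. We define $\cE_S(c,a)$ to be the smallest full subcategory of $DM(S)$ which is closed under extensions and summands, and contains the objects
\[f_*1_T(-c')[-e]\qquad\text{with }f:T\to S\text{ proper},\quad c'\ge c,\quad \dim T+e-c'\le a.\]
For $S=\Spec\kappa$ we write $\cE_\kappa(c,a)$.
\end{definition}

\begin{proposition}\label{gluing}
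Let $X$ be a variety and $M\in DM(X)$. Suppose that for every point $x$ of $X$,
\[\bar x^*M\in\cE_{\overline{\kappa(x)}}(c,\,a-\dim S_x).\]
Then $M\in\cE_X(c,a)$.
\end{proposition}
\begin{proof}
First, $x^*M\in\cE_{\kappa(x)}(c,a-\dim S_x)$. Indeed, by continuity the hypothesis already holds over a finite Galois extension $p:\Spec\kappa'\to\Spec\kappa(x)$. The functor $p_*$ takes generators to generators, and $x^*M$ is a summand of $p_*p^*x^*M$.

Now we use Noetherian induction on a closed subset $Z$ supporting $M$. Let $x$ be a generic point of $Z$. Only finitely many generators, triangles and retractions are needed to build $x^*M$. Spreading them out, we find an irreducible open neighbourhood $S$ of $x$ in $Z$ such that $M|_S\in\cE_S(c,a)$. Let $j:S\to X$ be the immersion.

We claim that $j_!\cE_S(c,a)\subset\cE_X(c,a)$. Given $f:T\to S$ proper, choose a proper morphism $\bar f:\overline T\to X$ extending $jf$, with $T$ open and dense in $\overline T$. Put $\partial T:=\overline T-T$. Localization gives a triangle
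\[\bar f_*1_{\partial T}[-1]\to j_!f_*1_T\to\bar f_*1_{\overline T}\to\]
and the claim follows, because $\dim\partial T+1\le\dim T=\dim\overline T$.

Finally, $M$ is an extension of its restriction to $Z-S$ by $j_!(M|_S)$. The former satisfies the hypothesis and has smaller support, so we are done.
\end{proof}

\subsection{Cohomology}
For a variety $X$ with structure map $a_X$, and $M\in DM(X)$, we give $H^k(X,M_B)=H^k(a_{X*}M)$ the mixed Hodge structure of \ref{realization}.

\begin{proposition}\label{cohomology}
Let $M\in\cE_X(c,a)$.
\begin{enumerate}[(i)]
\item $H^k(X,M(j))=0$ if $j<c$ or $k>a+j$.
\item For all $k$, the map $\cl:H^k(X,M(c))\to W_{2c}H^k(X,M_B)$ is an isomorphism, and its target is pure of type $(c,c)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a generator $M=f_*1_T(-c')[-e]$ we have $H^k(X,M(j))=H^{k-e}_\cdh(T,\Q(j-c'))$. So (i) follows from \ref{vanishing}.

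For (ii), let $\mathcal C\subset DM(\C)$ be the thick subcategory generated by the $h(V)$ with $V$ smooth and projective. It is stable under the twist $(-1)$. It contains $h(T)$ for every $T$, by resolution of singularities and the blow-up and Gysin triangles. Thus $N:=a_{X*}M(c)$ lies in $\mathcal C$. Now
\[\cl:\Hom(1,N[k])\to W_0H^k(N)\]
is a transformation between homological functors of $N$. For $N=h(V)$ with $V$ connected, both sides are $\Q$ if $k=0$ and vanish otherwise, and $\cl$ is bijective. Hence for all $N\in\mathcal C$ it is bijective, with target of type $(0,0)$.
\end{proof}

\subsection{Geometry}
We use Bloch's conjecture in the following form.

\begin{theorem}[\cite{BKL,OpenAI}]\label{bloch}
Let $V$ be a smooth connected projective complex surface with $p_g(V)=0$. Then the Albanese map on zero-cycles of degree zero modulo rational equivalence is an isomorphism.
\end{theorem}

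By \cite{KMP}, the motive of a smooth projective complex surface is the direct sum of an object of $\cA$ and a transcendental part, and the latter vanishes when the Albanese kernel does. So $h(V)\in\cA$ if $p_g(V)=0$.

\begin{proposition}\label{fibres}
Let $X$ satisfy $D_0$, and let $\pi:Y\to X$ be a resolution with fibres of dimension $\le 2$. Let $x$ be any point, and let $i:S_x\hookrightarrow X$ be the inclusion. Then $\bar x^*i^*\pi_*1_Y$ and $\bar x^*i^!\pi_*1_Y$ lie in $\cT$.
\end{proposition}
\begin{proof}
Since $Y$ is smooth and $\pi$ is proper, $\pi_*1_Y$ is self-dual up to a twist and a shift. So the second object is a twist and shift of the dual of the first, and it is enough to treat the first. By Lemma \ref{general} and proper base change, we must show that $h(F)\in\cT$ for the fibre $F$ over a closed point.

Let $\widetilde F$ be the disjoint union of resolutions of the two-dimensional components of $F$. Choose a closed subset $Z\subset F$ of dimension $\le 1$ outside of which $\widetilde F\to F_{\mathrm{red}}$ is an isomorphism, and let $\widetilde Z$ be its preimage. We have the triangle
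\[h(F)\to h(\widetilde F)\oplus h(Z)\to h(\widetilde Z)\to\]
Here $\gr^0_FH^2(\widetilde Z)=0$ because $\dim\widetilde Z\le 1$, and $\gr^0_FH^2(F)=0$ by Lemma \ref{types}(ii). Therefore $H^2(\widetilde F,\cO)=\gr^0_FH^2(\widetilde F)=0$. By Theorem \ref{bloch} we get $h(\widetilde F)\in\cA$, and the triangle shows that $h(F)\in\cT$.
\end{proof}

\section{Motivic intersection complex}
Throughout this section, $X$ is a normal variety of dimension $n$ satisfying $D_m$ for some $m\ge 0$, and $\pi:Y\to X$ is a resolution with fibres of dimension $\le 2$.

\subsection{Existence}
\begin{lemma}\label{nil}
An endomorphism $f$ of $\pi_*1_Y$ with $f_B=0$ is nilpotent.
\end{lemma}
\begin{proof}
Let $x$ be a point. By Lemma \ref{general}, $\bar x^*f$ is identified with $y^*f$ for a closed point $y$, and this is zero on cohomology. So it is nilpotent by Proposition \ref{fibres} and Lemma \ref{minimal}(ii). By \ref{formalism}, $f$ is then nilpotent on a dense open subset of $S_x$. Noetherian induction gives a finite stratification of $X$ such that $f$ is nilpotent on each stratum. Localization triangles are functorial, so we conclude as at the end of the proof of Lemma \ref{minimal}.
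\end{proof}

\begin{theorem}\label{existence}
There is a decomposition $\pi_*1_Y=I\oplus P$ with $I_B\cong IC_X$.
\end{theorem}
\begin{proof}
By Lemma \ref{nil}, the ring $\End(\pi_*1_Y)$ is an extension of a finite dimensional $\Q$-algebra by a nil ideal. Lifting idempotents, we can write $\pi_*1_Y$ as a finite direct sum of objects all of whose endomorphisms are invertible or nilpotent. Exactly one of these is nonzero at the generic point of $X$. Call it $I$, and let $P$ be the sum of the others.

By the decomposition theorem \cite{BBD}, $I_B$ is the direct sum of $IC_X$ and of shifted simple perverse sheaves with smaller supports. Suppose that one of the latter occurs. Let $i:S\hookrightarrow X$ be its support and $x$ the generic point of $S$. We will construct an endomorphism of $I$ which is neither invertible nor nilpotent.

Consider the canonical map $\alpha:i^!I\to i^*I$. Its realization is an isomorphism on any summand supported on $S$. So it is nonzero on stalk cohomology at all closed points of a dense open subset of $S$. By Lemma \ref{general}, we can identify $\overline{\kappa(x)}$ with $\C$ in such a way that
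\[\bar\alpha:A:=\bar x^*i^!I\longrightarrow B:=\bar x^*i^*I\]
is nonzero on $H^k$ for some $k$. By Proposition \ref{fibres} and \ref{weights}, $A$ and $B$ lie in $\cT$, and have weights $\ge 0$ and $\le 0$ respectively. Choose weight decompositions
\[Q_0\xrightarrow{v}A\to A_{\ge 1}\to\qquad\text{and}\qquad B_{\le -1}\to B\xrightarrow{w}Q_1\to\]
with $Q_0,Q_1\in\cA$. The image of $H^k(\bar\alpha)$ is pure of weight $k$. The image of $H^k(v)$ is $W_kH^k(A)$, and the kernel of $H^k(w)$ is $W_{k-1}H^k(B)$. So $w\bar\alpha v$ is nonzero on $H^k$. By \ref{heart}(a), there is $b:Q_1\to Q_0$ such that $bw\bar\alpha v$ induces a nonzero idempotent on $H^k(Q_0)$ and zero in the other degrees. Put $\bar\beta:=vbw:B\to A$. The categorical trace is the alternating sum of the traces on cohomology, and therefore
\[\tr(\bar\alpha\bar\beta)=\tr(bw\bar\alpha v)\ne 0.\]

The map $\bar\beta$ is defined over a finite Galois extension of $\kappa(x)$. The average of its conjugates descends to a map $\beta:x^*i^*I\to x^*i^!I$. Since $\alpha$ is defined over $\kappa(x)$ and traces lie in $\Q$, we have $\tr(\alpha\beta)=\tr(\bar\alpha\bar\beta)\neq0$. In particular $\alpha\beta$ is not nilpotent.

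Spread $\beta$ out to a dense open subset $S^\circ\subset S$. Put $U:=X-(S-S^\circ)$, and denote again by $i$ the closed immersion $S^\circ\hookrightarrow U$. The composite
\[I|_U\to i_*i^*(I|_U)\xrightarrow{\ \beta\ }i_*i^!(I|_U)\to I|_U\]
extends, by \ref{weights}, to an endomorphism of $I$. It vanishes at the generic point of $X$, so it is not invertible. Its stalk at $x$ is $\alpha\beta$, so it is not nilpotent. This contradiction shows that $I_B\cong IC_X$.
\end{proof}

\subsection{Comparison with the constant motive}
\begin{notation}
Composing the unit $1_X\to\pi_*1_Y$ with the projection to $I$, we obtain a triangle
\begin{equation}\label{triangle}
1_X\to I\to M\to
\end{equation}
\end{notation}

\begin{lemma}\label{stalks}
For a closed point $y$, we have $H^k(y^*M)=0$ for $k\le 0$. For $k>0$ there is an isomorphism of mixed Hodge structures $H^k(y^*M)\cong\cH^k(IC_X)_y$, and every Hodge type $(p,q)$ occurring in it satisfies
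\[p,q\ge m+1\qquad\text{and}\qquad p+q\le k\le 4.\]
\end{lemma}
\begin{proof}
We compare the Hodge structures as in \cite{RV}. By Saito's decomposition theorem \cite{Saito}, $IC^H_X$ is a summand of $\pi_*\Q^H_Y$. The composite $IC_X\to R\pi_*\Q\to I_B$ is generically nonzero, hence an isomorphism. On stalks it gives
\[\cH^k(IC_X)_y\to H^k(\pi^{-1}(y))\to H^k(y^*I),\]
and both maps are morphisms of mixed Hodge structures. So their composite is an isomorphism of mixed Hodge structures. As $X$ is normal, the fibre is connected, and $1_X\to I$ is bijective on $H^0$ of the stalk. This proves the first two assertions.

The lower bound on $p$ is Lemma \ref{types}(i), and that on $q$ follows by Hodge symmetry. The upper bounds hold for the cohomology of any proper scheme of dimension $\le 2$.
\end{proof}

\begin{theorem}\label{cone}
We have $M\in\cE_X(m+1,\,n-m-2)$. If $m\ge 2$, then $M=0$.
\end{theorem}
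\begin{proof}
We check the hypothesis of Proposition \ref{gluing} at a point $x$ of codimension $d$. If $d=0$ the stalk vanishes, so let $d>0$. By the support condition for $IC_X$, there is a dense open subset of $S_x$ on which $\cH^k(IC_X)=0$ for all $k\ge d$. By Lemma \ref{general}, we may identify $\bar x^*M$ with $y^*M$ for a closed point $y$ of this subset.

By Proposition \ref{fibres} we have $y^*M\in\cT$. Consider one of the pieces $\LL^c[a]$ or $h^1(A)\otimes\LL^c[a]$ given by Lemma \ref{minimal}(i), and let $k$ be the degree in which it has cohomology. By Lemma \ref{stalks} and the choice of $y$,
\[c\ge m+1\qquad\text{and}\qquad k\le d-1.\]
The piece is a summand of $h(T)(-c)[-e]$, where $T$ is a point or a smooth projective curve respectively, and $\dim T+e=k$. Thus
\[\dim T+e-c\le d-m-2=(n-m-2)-\dim S_x,\]
as required.

If $m\ge 2$, no Hodge type satisfies the inequalities of Lemma \ref{stalks}. So there are no pieces, all stalks of $M$ vanish, and $M=0$ by continuity and localization.
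\end{proof}

\section{Negative \texorpdfstring{$K$}{K}-groups}

\subsection{Motivic cohomology}
\begin{theorem}\label{motivic}
Let $X$ be a normal variety of dimension $n$ satisfying $D_m$, and let $\pi:Y\to X$ be a resolution with fibres of dimension $\le 2$. Let $k>2j$.
\begin{enumerate}[(i)]
\item If $j\le m$ or $k-j\ge n-m$, then $H^k_\cdh(X,\Q(j))=0$.
\item If $j=m+1$, then $W_{2j}H^k(X,\Q)=\gr^W_{2j}H^k(X,\Q)$, and the map
\[\cl:H^k_\cdh(X,\Q(j))\longrightarrow W_{2j}H^k(X,\Q)\]
is surjective. It is bijective if $(k,j)\ne(5,2)$. For $(k,j)=(5,2)$ it is bijective if the Hodge conjecture in codimension two holds for a smooth compactification of $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
The object $I$ is a summand of $\pi_*1_Y$, and $Y$ is smooth. Hence
\begin{equation}\label{pure}
H^r(X,I(j))=0\quad\text{and}\quad W_{2j}H^r(X,I_B)=0\qquad\text{for }r>2j.
\end{equation}
So \eqref{triangle} gives a commutative diagram with exact rows:
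\[
\begin{array}{ccccccc}
H^{k-1}(X,I(j))&\to&H^{k-1}(X,M(j))&\to&H^k_\cdh(X,\Q(j))&\to&0\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow&&\\[2pt]
W_{2j}H^{k-1}(X,I_B)&\to&W_{2j}H^{k-1}(X,M_B)&\to&W_{2j}H^k(X,\Q)&\to&0.
\end{array}
\]
By Theorem \ref{cone} and Proposition \ref{cohomology}(i), the group $H^{k-1}(X,M(j))$ vanishes if $j\le m$ or $k-1>n-m-2+j$. This proves (i).

Let $j=m+1$. By Proposition \ref{cohomology}(ii), the middle vertical map is bijective and its target has type $(j,j)$. This gives the first sentence of (ii). For bijectivity, it remains to see that the two groups on the left have the same image in $W_{2j}H^{k-1}(X,M_B)$. If $k>2j+1$, both vanish by \eqref{pure}. If $j\ge 3$, then $M=0$.

So let $k=2j+1$ with $j\in\{1,2\}$, and let $\overline Y$ be a smooth compactification of $Y$. The composite
\[H^{2j}(\overline Y)\to W_{2j}H^{2j}(Y)\to W_{2j}H^{2j}(X,I_B)\]
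is surjective. The Hodge structure $H^{2j}(\overline Y)$ is semisimple, so its image in a Hodge structure of type $(j,j)$ is the image of its Hodge classes. These are algebraic, by the Lefschetz $(1,1)$ theorem if $j=1$ and by assumption if $j=2$. Restricting the cycles to $Y$ and projecting to $I$, we get the required elements of $H^{2j}(X,I(j))$.
\end{proof}

In the second range of Theorem \ref{motivic}(i), larger fibres can be allowed.

\begin{theorem}\label{top}
Let $X$ be a normal variety of dimension $n$ satisfying $D_m$, and let $\pi:Y\to X$ be a resolution. Let $\Sigma\subset X$ be the closed set over which the fibres have dimension $\ge 3$, and suppose that $\pi^{-1}(\Sigma)$ has codimension $\ge m+2$ in $Y$. Then
\[\pi^*:H^k_\cdh(X,\Q(j))\to H^k_\cdh(Y,\Q(j))\]
is injective for $k-j\ge n-m$. In particular the source vanishes if, in addition, $k>2j$.
\end{theorem}
\begin{proof}
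Apply Theorem \ref{existence} over the open subset $u:X-\Sigma\hookrightarrow X$. The inclusion of $P$ gives a map $u_!P\to\pi_*1_Y$ by adjunction. Put
\[M':=\cone(1_X\oplus u_!P\to\pi_*1_Y).\]
On $X-\Sigma$ this is the object $M$, whose stalks were bounded in the proof of Theorem \ref{cone}. For $x\in\Sigma$, the stalk $\bar x^*M'$ is the cone of $1\to h(F)$, where $F$ is the geometric fibre. It lies in $\cE_{\overline{\kappa(x)}}(0,\dim F)$, and
\[\dim F+\dim S_x\le\dim\pi^{-1}(\Sigma)\le n-m-2.\]
By Proposition \ref{gluing} we get $M'\in\cE_X(0,n-m-2)$. So $H^{k-1}(X,M'(j))=0$ for $k-j\ge n-m$, by Proposition \ref{cohomology}(i). In this range $H^k_\cdh(X,\Q(j))\oplus H^k(X,u_!P(j))$ therefore injects into $H^k_\cdh(Y,\Q(j))$.
\end{proof}

\subsection{Comparison of \texorpdfstring{$K$ and $KH$}{K and KH}}\label{comparison}
The results of this section are in the line of \cite{PSV,Shen}, and involve no condition on a resolution. We use the following facts about Du Bois complexes of a variety $T$.
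\begin{enumerate}[(a)]
\item $\cH^q(\DB^p_T)=0$ for $p+q>\dim T$. In the analytic topology there is a spectral sequence with $E_1^{p,q}=\cH^q(\DB^p_T)$ whose abutment is $\C_T$, placed in degree zero \cite{GNPP}.
\item If $T$ is affine and $H$ is a general hyperplane section, there is a triangle
\[\DB^{p-1}_H(-H)\to\DB^p_T\otimes^L\cO_H\to\DB^p_H\to\]
Moreover, $H$ is pre-$m$-Du Bois if $T$ is \cite{SVV}.
\end{enumerate}

\begin{lemma}\label{support}
Let $X$ be a normal pre-$m$-Du Bois variety of dimension $n$. For $q\ge 1$ and $p\ge m+1$, either $\cH^q(\DB^p_X)=0$ or
\[q+\dim\Supp\cH^q(\DB^p_X)\le p+n-2m-3.\]
\end{lemma}
\begin{proof}
Put $e:=q+2m+2-p$. We must show that the support has dimension $<n-e$. This is clear if $e\le 0$. If $e>n$, then $p+q>n$ and the sheaf vanishes. Otherwise, assume that $X$ is affine, and let $T$ be a general linear section of dimension $e$. By (b), it suffices to show that $\cH^q(\DB^{p'}_T)=0$ for all $p'\le p$, because then the support does not meet $T$.

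For $p'\le m$ this holds since $T$ is pre-$m$-Du Bois. For $p'\ge m+1$ we have $p'+q\ge e$, with equality only if $p'=p=m+1$. By (a), only this last case remains. In the spectral sequence for $T$, the differentials into the term $E^{m+1,q}$ start from terms with first index $\le m$ and second index $\geq 1$, and these vanish. The differentials out of it end in total degree $e+1$, where everything vanishes. So $E_1^{m+1,q}=E_\infty^{m+1,q}=0$.
\end{proof}

\begin{proposition}\label{KKH}
Let $X$ be a normal pre-$m$-Du Bois variety of dimension $n$, and let $s:=\dim X_{\mathrm{sing}}$. Then $K_{-i}(X)\cong KH_{-i}(X)$ for $i\ge\max\{s,\,n-2m-2\}$.
\end{proposition}
\begin{proof}
By \cite{CHSW,CHW} (see also \cite{EM}), the homotopy fibre of $K(X)\to KH(X)$ has
\[\pi_{-i}\cong\bigoplus_{j\ge 1}H^{2j-2+i}(X,C^{<j}_\Q).\]
Here $C^{<j}_\Q$ is the cone of the map from the truncated derived de Rham complex $L\Omega^{<j}_{X/\Q}$ to its cdh-localization. Put $C^p:=\cone(\bigwedge^pL_{X/\C}\to\DB^p_X)$. The Hodge filtration and the transitivity triangle for $\Q\to\C\to\cO_X$ give a finite filtration of $C^{<j}_\Q$ with graded pieces
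\[\Omega^r_{\C/\Q}\otimes_\C C^p[-p-r],\qquad p,r\geq 0,\quad p+r\le j-1.\]
Since $2j-2+i-p-r\ge p+i$, it is enough to show that $H^t(X,C^p)=0$ for $t\ge p+i$, for all $i$ in the stated range.

We have $C^0=0$, because $X$ is normal and pre-$0$-Du Bois. Let $p\ge 1$. The sheaves $\cH^q(C^p)$ are supported on $X_{\mathrm{sing}}$. So those with $q\le 0$ contribute only in degrees $t\le s<p+i$. For $q\ge 1$ they equal $\cH^q(\DB^p_X)$. These vanish if $p\le m$. If $p\geq m+1$, Lemma \ref{support} shows that they contribute only in degrees $t\le p+n-2m-3<p+i$.
\end{proof}

\subsection{The conjectures of Burke, Popa and Shen}
\begin{theorem}\label{main}
Let $X$, $n$ and $m$ be as in Conjecture \ref{conj}, and suppose that $X$ has a resolution $Y$ with fibres of dimension $\le 2$. Then all the vanishing statements of the conjecture hold. The formula in (b) and (c) holds if $(n,m)\ne(5,1)$. For $(n,m)=(5,1)$ it holds if the Hodge conjecture in codimension two holds for a smooth compactification of $Y$.
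\end{theorem}
\begin{proof}
Part (a) is Theorem \ref{motivic}(i). For (b) we use \eqref{KH}. All the indices $i$ in question are positive, so $k:=2j+i>2j$. The summands with $j\le m$ vanish, and so do those with $j+i\ge n-m$. If $i\ge n-2m-1$, this covers every $j$. If $i=n-2m-2>0$, it covers every $j$ other than $m+1$. The remaining summand is $H^n_\cdh(X,\Q(m+1))$, which is computed by Theorem \ref{motivic}(ii). Finally, (c) follows from (b) and Proposition \ref{KKH}.
\end{proof}

\begin{corollary}\label{threefolds}
Conjecture \ref{conj} holds for $n=3$. For any threefold $X$ with rational singularities, we have $K_{-i}(X)_\Q=0$ for $i\ge 2$ and $K_{-1}(X)_\Q\cong\gr^W_2H^3(X,\Q)$. Moreover, there is an exact sequence
\[W_2IH^2(X,\Q)\longrightarrow\bigoplus_{y\in X(\C)}\cH^2(IC_X)_y\longrightarrow K_{-1}(X)_\Q\longrightarrow 0\]
in which only finitely many of the summands are nonzero.
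\end{corollary}
\begin{proof}
Any resolution of a threefold has fibres of dimension $\le 2$. Here $m=0$ and $\dim X_{\mathrm{sing}}\le 1$, so Theorem \ref{main} gives everything but the sequence. By Lemma \ref{stalks} and the support condition, the only cohomology sheaf of $M_B$ is $\cH^2(IC_X)$. It has finite support, and its stalks are of type $(1,1)$. The sequence is then the bottom row of the diagram in the proof of Theorem \ref{motivic}, for $(k,j)=(3,1)$.
\end{proof}

\begin{theorem}\label{large}
Let $X$ be a projective variety of dimension $n\ge 3$ with rational singularities. Let $\pi:Y\to X$ be a resolution on which every exceptional divisor has image of codimension $\le 3$. Then Conjecture \ref{conj} holds for $X$ with $m=0$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be as in Theorem \ref{top}. Since $\dim\pi^{-1}(\Sigma)\le n-1$, the set $\Sigma$ has codimension $\ge 4$. By hypothesis, $\pi^{-1}(\Sigma)$ then contains no divisor. So Theorem \ref{top} applies with $m=0$, and $H^k_\cdh(X,\Q(j))=0$ whenever $k>2j$ and $k-j\ge n$.

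For a projective variety with rational singularities, it is proved in \cite{BPS} that
\[H^k_\cdh(X,\Q(0))=0\ \text{ for }k\ge 1\qquad\text{and}\qquad H^k_\cdh(X,\Q(1))\cong\gr^W_2H^k(X,\Q)\ \text{ for }k\ge 3.\]
This completes (a), and (b) and (c) follow as in the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The restriction on the resolution comes from Proposition \ref{fibres}. For a fibre of dimension three, Lemma \ref{types}(ii) no longer forces the surfaces along which its components meet to have $p_g=0$. Their two-forms may instead be restrictions of forms on the components. Theorem \ref{bloch} does not lift such a cancellation to motives, and we leave this case open.
\end{remark}

\end{document}
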